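\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Pt{\tilde{\mathbb P}}
\def\Et{\tilde{\mathbb E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\m{{\mathsf m}}
\def\ep{\varepsilon}
\def\sg{\sigma}
\def\ld{\lambda}
\def\Gm{\Gamma}
\def\pr{\noindent{\bf Proof. }}
\def\endp{\hfill$\Box$\medskip}

\begin{document}

\title[Filtering with measurable coefficients]
{Nonlinear Filtering in Correlated Noise with Measurable Coefficients:
Conditional Krylov and Krylov--Safonov Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The estimates of Krylov and of Krylov and Safonov are extended to the
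conditional distribution of an It\^o process given a part of the driving
noise. No continuity of the coefficients is required. The results are
applied to the non-degenerate filtering model with correlated noise and
bounded measurable coefficients. It is proved that the filtering density
exists, is integrable to the power $1+1/d$, and is positive almost
everywhere, and that, with probability one, the filter is H\"older
continuous in total variation as a function of the initial state. Two
consequences are a Krylov--Safonov estimate for stochastic parabolic
equations with gradient noise and non-random coefficients, and the
convergence of a filtering algorithm based on separation of variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ and $Y$ be independent Wiener processes, and consider an It\^o
process in $\R^d$,
\begin{equation}
\label{eq:ito}
dX(t)=b(t)dt+\sg(t)dW(t)+\rho(t)dY(t),
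\end{equation}
with bounded adapted coefficients and a uniformly positive definite matrix
$\sg\sg^*$. Two classical theorems describe the distribution of $X$ without
any continuity of the coefficients. The first is Krylov's estimate
\cite{Kr86}: for non-random $f\geq0$,
\begin{equation}
\label{eq:kr}
\E\int_0^Tf(t,X(t))dt\leq C\|f\|_{L_{d+1}((0,T)\times\R^d)}.
\end{equation}
The second, due to Krylov and Safonov \cite{KS}, bounds from below the
probability of visiting a set of positive measure, and leads to the
H\"older continuity of solutions of parabolic equations in non-divergence
form. The purpose of this paper is to prove both theorems for the {\em
conditional} distribution of $X$ given the trajectory of $Y$.

This conditional distribution is the main object of nonlinear filtering.
After a change of measure, the observation process becomes a Wiener
process $Y$, the unobserved process takes the form (\ref{eq:ito}), and
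$\rho$ represents the correlation between the two noises. One would like to
write the optimal estimate of $f(X(t))$ as
\begin{equation}
\label{eq:opt}
\hat f_t=\frac{\int_{\R^d}f(x)p(t,x)dx}{\int_{\R^d}p(t,x)dx},
\end{equation}
where the unnormalized filtering density (UFD) $p$ solves the Zakai
equation
\begin{equation}
\label{eq:zak}
dp=\cL^*p\,dt+\cM^*p\,dY(t).
\end{equation}
Many numerical methods begin with (\ref{eq:opt}) and (\ref{eq:zak}). Among
them is the separation of variables of Lototsky, Mikulevicius and
Rozovskii \cite{LMR}, which Lototsky \cite{Lo} extended to correlated noise
and smooth coefficients.

If $\rho\not=0$, then $\cM$ is a first order operator, and even the
existence of $p$ is a difficult question. For smooth coefficients it was
settled by Krylov and Rozovskii \cite{KR}, Pardoux \cite{Pa}, and Bismut
and Michel \cite{BM}; see also \cite{Roz}. Krylov \cite{Kr11} reduced the
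requirement to Lipschitz continuity, and Davie, Germ and Gy\"ongy
\cite{DGG} included jumps. The classical estimates do not remove these
assumptions, because $X$ is not a semimartingale once $Y$ is fixed.
Applying (\ref{eq:kr}) to the pair $(X,Y)$ gives information about
conditioning on the single value $Y(t)$ only. Eliminating $\rho$ by a
stochastic flow requires derivatives of $\rho$, and freezing the
coefficients, as in \cite{FP}, requires a modulus of continuity.

Gradient noise is also the main obstacle in the regularity theory of
stochastic parabolic equations with measurable coefficients. For equations
in divergence form, Dareiotis and Gerencs\'er \cite{DG} proved a weak
Harnack inequality and almost sure continuity at a fixed point, and
Agresti, Sauerbrey and Veraar \cite{ASV} proved H\"older continuity when
the noise coefficient is smooth. The operator $\cL$ of the filtering
problem is in non-divergence form, and the energy estimates used in those
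papers are not available for it.

The main results below need only boundedness of the coefficients and
non-degeneracy of $\sg\sg^*$.
\begin{enumerate}
\item Inequality (\ref{eq:kr}) holds, with the same exponent $d+1$, for
functions $f$ that depend on the whole trajectory of $Y$
(Theorem \ref{th:up}).
\item For every initial distribution, the UFD exists for almost all $t$,
belongs to $L_{1+1/d}$, and is positive almost everywhere
(Theorem \ref{th:ufd}).
\item With probability one, the unnormalized filter is H\"older continuous
in total variation with respect to the initial time and state
(Theorem \ref{th:hol}). This gives the Krylov--Safonov estimate for the
equation $du=\cL u\,dt+\cM u\,dw$ with non-random coefficients
(Theorem \ref{th:spde}). For general adapted coefficients that estimate is
false (Remark \ref{rm:cex}).
\end{enumerate}
To the best of our knowledge, these statements are new when $\rho$ is
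only measurable.

The first result is proved by following in time the maximal covariance
between the conditional distribution and the uniform distribution on a
ball. The observed noise cannot decrease the mean of this quantity, while
the unobserved noise increases it at a rate given by the Monge--Amp\`ere
equation. The maximal covariance is familiar from martingale transport
\cite{BBHK}. The way the Monge--Amp\`ere equation is used comes from the
transport proofs of isoperimetric and Sobolev inequalities \cite{CNV} and
from Serre's compensated integrability \cite{Se}. The lower bound follows
the plan of enlarging sets from \cite{KS} (see also \cite{FS}), with the
cubes selected at stopping times of $Y$.

General It\^o processes are studied in Sections 2 and 3, and the filtering
model in Section 4. Section 5 deals with stochastic parabolic equations,
and Section 6, with separation of variables. The proof of the lower bound
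is postponed until Section 7.

\section{Upper bound for conditional distributions}

Let $(\Omega,\cF,\{\cF_t\},\P)$ be a filtered probability space satisfying
the usual conditions, and let $(W,Y)$ be a standard $\cF_t$-Wiener process
in $\R^{d_1}\times\R^r$. Denote by $\cF^Y_t$ the completed filtration of
$Y$, by $|\cdot|$ the Euclidean norm of a vector or a matrix and also the
Lebesgue measure of a set, and by $v_d$ the volume of the unit ball
$B\subset\R^d$. Consider the process
$$
X(t)=X(0)+A(t)+\int_0^t\sg(s)dW(s)+\int_0^t\rho(s)dY(s),\quad 0\leq t\leq T.
$$
Here $X(0)$ is $\cF_0$-measurable; $A$ is adapted and right-continuous,
$A(0)=0$, and the total variation ${\rm Var}\,A$ on $[0,T]$ is square
integrable; $\sg$ and $\rho$ are progressively measurable and square
integrable on $\Omega\times[0,T]$. The matrix $a=\sg\sg^*$ may be
degenerate. Set
$$
\cG=\cF_0\vee\cF^Y_T,\qquad H=\E|X(T)-X(0)|+\E\,{\rm Var}\,A.
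$$

\begin{theorem}
\label{th:up}
If $f=f(\omega,t,x)\geq0$ is measurable with respect to
$\cG\otimes{\mathcal B}([0,T]\times\R^d)$, then
\begin{equation}
\label{eq:up}
\begin{split}
\E\int_0^T&(\det a(t))^{\frac1{d+1}}f(t,X(t))dt\\
&\leq\Big(\frac{2H}{d\,v_d^{1/d}}\Big)^{\frac d{d+1}}
\Big(\E\int_0^T\!\!\int_{\R^d}f^{d+1}dxdt\Big)^{\frac1{d+1}}.
\end{split}
\end{equation}
\end{theorem}

The proof uses the following facts from optimal transport. For a
probability measure $\mu$ on $\R^d$ with a finite second moment, let
$\Psi(\mu)$ be the maximum of $\int x\cdot u\;d\gamma(x,u)$ over all
couplings $\gamma$ of $\mu$ and the uniform distribution on $B$. Suppose
that $\mu$ has a density $p$.
\begin{enumerate}
\item[{\bf T1.}] The optimal coupling is unique and is given by
$u=\nabla\varphi(x)$, where $\varphi$ is convex on $\R^d$ and
$|\nabla\varphi|\leq1$ \cite{Br}. The map $\nabla\varphi(x)$ can be chosen
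jointly measurable in $(\mu,x)$ \cite{FGM}.
\item[{\bf T2.}] The absolutely continuous part $D^2\varphi$ of the Hessian
of $\varphi$ satisfies $\det D^2\varphi=v_d\,p$ almost everywhere on
$\{p>0\}$ \cite{Mc}.
\end{enumerate}

\pr Shifting the argument of $f$ by $X(0)$, we may assume that $X(0)=0$.

{\it Step 1: the functional.} For a square integrable random vector $\xi$
define $\Phi(\xi)=\E\Psi(\mu_\xi)$, where $\mu_\xi$ is the conditional
distribution of $\xi$ given $\cG$. Since $|u|\leq1$ on $B$, gluing of
couplings gives
\begin{equation}
\label{eq:lip}
|\Phi(\xi)-\Phi(\xi')|\leq\E|\xi-\xi'|,\qquad\Phi(0)=0.
\end{equation}
If $\mu_\xi$ has a density, let $\varphi$ be the corresponding function from
{\bf T1} and set $U_\xi=\nabla\varphi(\xi)$. Given $\cG$, the vector $U_\xi$
is uniform on $B$. Therefore $\Phi(\xi')\geq\E\,\xi'\cdot U_\xi$ for every
$\xi'$, with equality for $\xi'=\xi$, that is,
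\begin{equation}
\label{eq:sub}
\Phi(\xi')\geq\Phi(\xi)+\E(\xi'-\xi)\cdot U_\xi.
\end{equation}

In Steps 2 and 3 we assume that there is a partition
$0=t_0<\dots<t_n=T$ so that, on $(t_k,t_{k+1}]$, the processes $\sg,\rho$
are equal to bounded $\cF_{t_k}$-measurable matrices $\sg_k,\rho_k$, and
$a_k=\sg_k\sg_k^*$ is invertible. Define
$$
\xi(t)=X(t_k)+\sg_k(W(t)-W(t_k)),\quad t_k<t\leq t_{k+1}.
$$
The increments of $W$ after $t_k$ are independent of $\cF_{t_k}\vee\cG$.
Hence the conditional distribution of $\xi(t)$ given $\cG$ is a mixture of
Gaussian distributions and has a positive density $p_t$.

{\it Step 2: the unobserved noise.} Set
$$
\eta=\frac{W(t_{k+1})-W(t_k)}{\sqrt{t_{k+1}-t_k}},\quad
\xi_\ld=X(t_k)+\ld\sg_k\eta,\quad g(\ld)=\Phi(\xi_\ld).
$$
Given $\cF_{t_k}\vee\cG$, both $\xi_\ld$ and $\xi(t)$, $t=t_k+\ld^2$, have
the Gaussian density $n(x)$ with mean $X(t_k)$ and covariance $\ld^2a_k$.
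By (\ref{eq:lip}) the function $g$ is Lipschitz continuous, and by
(\ref{eq:sub}), for almost all $\ld>0$,
$$
g'(\ld)=\E\,\sg_k\eta\cdot\nabla\varphi(\xi_\ld),
$$
where $\varphi$ corresponds to $p_t$. We condition on $\cF_{t_k}\vee\cG$,
use the equality $(x-X(t_k))n=-\ld^2a_k\nabla n$, and integrate by parts.
The singular part of the Hessian of a convex function is non-negative, and so
\begin{align*}
\E\big(\sg_k\eta\cdot\nabla\varphi(\xi_\ld)\,|\,\cF_{t_k}\vee\cG\big)
&=-\ld\int a_k\nabla n\cdot\nabla\varphi\,dx
\geq\ld\int{\rm tr}(a_kD^2\varphi)\,n\,dx\\
&\geq\ld d\int(v_d\,p_t\det a_k)^{1/d}\,n\,dx.
\end{align*}
The last step follows from {\bf T2} and the inequality between the
arithmetic and geometric means. Integration in $\ld$, with
$\ld\,d\ld=dt/2$, results in
\begin{equation}
\label{eq:gain}
\Phi(\xi(t_{k+1}))-\Phi(X(t_k))\geq\frac{d\,v_d^{1/d}}2
\int_{t_k}^{t_{k+1}}\E\big(p_t(\xi(t))\det a_k\big)^{1/d}dt.
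\end{equation}

{\it Step 3: the observed noise.} The vector $\xi=\xi(t_{k+1})$ is
measurable with respect to the $\sg$-algebra ${\mathcal H}$ generated by
$\cF_{t_k}$ and $\eta$, and the increments of $Y$ after $t_k$ are
independent of ${\mathcal H}$. Consequently, $\mu_\xi$ is measurable with
respect to $\cF_0\vee\cF^Y_{t_k}$, the vector $U_\xi$ is
${\mathcal H}$-measurable, and
$$
\E\,\rho_k(Y(t_{k+1})-Y(t_k))\cdot U_\xi=0.
$$
By (\ref{eq:sub}),
\begin{equation}
\label{eq:noloss}
\Phi(X(t_{k+1}))\geq\Phi(\xi(t_{k+1}))-\E|A(t_{k+1})-A(t_k)|.
\end{equation}
Adding (\ref{eq:gain}) and (\ref{eq:noloss}) over $k$ and using
(\ref{eq:lip}), we get
$$
I:=\E\int_0^T\big(p_t(\xi(t))\det a(t)\big)^{1/d}dt
\leq\frac{2H}{d\,v_d^{1/d}}.
$$
By the H\"older inequality,
$$
\E\int_0^T(\det a)^{\frac1{d+1}}f(t,\xi(t))dt\leq I^{\frac d{d+1}}
\Big(\E\int_0^T\frac{f^{d+1}(t,\xi(t))}{p_t(\xi(t))}dt\Big)^{\frac1{d+1}}.
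$$
Conditioning on $\cG$ shows that the last expectation is equal to
$\E\iint f^{d+1}dxdt$. Thus (\ref{eq:up}) holds with $\xi(t)$ in place of
$X(t)$.

{\it Step 4: passage to the limit.} In the general case, approximate
$\sg,\rho$ in $L_2(\Omega\times[0,T])$ by bounded step processes
$\sg^j,\rho^j$ on partitions with mesh tending to zero. Append to $W$ an
independent $d$-dimensional Wiener process and replace $\sg^j$ by
$(\sg^j,j^{-1}I_d)$, where $I_d$ is the unit matrix. The corresponding
numbers $H^j$ converge to $H$, and $(\xi^j(t),a^j(t))$ converges to
$(X(t),a(t))$ in measure on $\Omega\times[0,T]$. The Fatou lemma gives
(\ref{eq:up}) for every $f\geq 0$ that is continuous in $x$.

The left-hand side of (\ref{eq:up}) is the integral of $f$ with respect to
a finite measure $\nu$. Finite sums of functions $1_G(\omega)g(t,x)$, with
$G\in\cG$ and $g$ continuous and compactly supported, are dense in
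$L_{d+1}(\nu+\P\otimes dt\otimes dx)$. Hence (\ref{eq:up}) holds for bounded
$f$ with bounded support in $x$, and then, by monotone convergence, for all
$f$. Theorem \ref{th:up} is proved.
\endp

\begin{remark}
The constant in (\ref{eq:up}) does not depend on the dimension of $Y$, and
$\rho$ enters only through $H$. The example $X=Y$ shows that $a$ cannot be
replaced by the full diffusion matrix $\sg\sg^*+\rho\rho^*$.
\end{remark}

\section{Lower bound and H\"older continuity}

In this section $X$ is given by (\ref{eq:ito}) with progressively
measurable coefficients.

\medskip
{\bf Assumption N.} There is a number $K\geq1$ so that
$$
|b|\leq K,\qquad|\sg|^2+|\rho|^2\leq K,\qquad\sg\sg^*\geq K^{-1}I_d.
$$

Let $\m=\P\otimes dt\otimes dx$. A set or a function on
$\Omega\times(0,\infty)\times\R^d$ is called {\bf $Y$-predictable} if it
is measurable with respect to the product of the $\cF^Y_t$-predictable
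$\sg$-algebra and ${\mathcal B}(\R^d)$.

The conditional distribution of $X(t)$ given $Y$ is $\cF^Y_t$-measurable
and has a version that is weakly continuous in $t$. By Theorem
\ref{th:up}, it has a density $\pi(t,x)$ for almost all $(\omega,t)$. As a
limit of averages over dyadic cubes, $\pi$ can be chosen $Y$-predictable.
For a $Y$-predictable set $\Gm$ define
$$
G(\Gm)=\E\int1_\Gm(t,X(t))dt=\int_\Gm\pi\,d\m,
$$
and let $Q_0=(1,2]\times(0,1]^d$.

\begin{theorem}
\label{th:low}
Let Assumption N hold on $[0,2]$, and let $|X(0)|\leq R$ for some $R\geq1$.
There are positive numbers $C,\gamma$, depending only on $d$ and $K$, so
that, for every $Y$-predictable $\Gm\subset\Omega\times Q_0$ with
$\m(\Gm)>0$,
\begin{equation}
\label{eq:low}
G(\Gm)\geq\exp\big(-CR^2\,\m(\Gm)^{-\gamma}\big).
\end{equation}
In particular, for every $\ld>0$,
\begin{equation}
\label{eq:low2}
\m\big\{(\omega,t,x)\in\Omega\times Q_0:\ \pi(t,x)\leq e^{-\ld}\big\}
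\leq(CR^2/\ld)^{1/\gamma}.
\end{equation}
\end{theorem}

The proof is given in Section 7.

Suppose now that $b,\sg,\rho$ are Borel functions of $(t,X(t),Y(t))$. A weak
solution of (\ref{eq:ito}) need not be unique \cite{Na}, so solutions with
different initial conditions must be chosen consistently.

\begin{definition}
A {\bf Markov family of solutions} is a collection of distributions
$\P^{s,x,y}$ of weak solutions $(X(t),Y(t))$, $t\geq s$, of (\ref{eq:ito})
with $X(s)=x$, $Y(s)=y$, which is Borel in $(x,y)$ and has the Markov
property.
\end{definition}

Under Assumption N the pair $(X,Y)$ has bounded coefficients and a
uniformly positive definite diffusion matrix. Therefore such a family
always exists \cite{Kr73,Kr21}, and it is unique if $\sg$ and $\rho$ are
continuous \cite{SV}.

Fix a Markov family. Let $\pi^{s,x}_t$ be the conditional distribution of
$X(t)$ given $Y(u)$, $s\leq u\leq t$, chosen jointly Borel in $x$ and the
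trajectory. All these measures are evaluated on the same Wiener trajectory
$Y$. For a finite signed measure $\mu$ set
$$
S_{s,t}\mu=\int\pi^{s,x}_t\mu(dx),\qquad\|\mu\|=|\mu|(\R^d).
$$
The random operator $S_{s,t}$ preserves positivity and total mass. The
Markov property and the independence of the increments of $Y$ from the past
imply that, for $s\leq u\leq t$ and $\cF^Y_s$-measurable $\mu$,
\begin{equation}
\label{eq:flow}
S_{s,t}\mu=S_{u,t}S_{s,u}\mu\quad\mbox{with probability one.}
\end{equation}

\begin{theorem}
\label{th:mom}
Let Assumption N hold. For every $\beta>0$ there are numbers $q\geq2$ and
$C$, depending only on $d,K,\beta$, so that, for all $s\leq s'<t$ and
$x,x'\in\R^d$,
\begin{equation}
\label{eq:mom}
\E\|\pi^{s,x}_t-\pi^{s',x'}_t\|^q\leq
C\left(\frac{|x-x'|+\sqrt{s'-s}}{1\wedge\sqrt{t-s'}}\right)^\beta.
\end{equation}
\end{theorem}

Because $\beta$ is arbitrary, the Kolmogorov criterion will apply to
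(\ref{eq:mom}). The theorem is obtained by iterating a contraction in the
weighted norms
$$
\|\mu\|_\ell=\int\Big(1\vee\frac{|z-x'|}\ell\Big)^{\theta}|\mu|(dz),
\qquad\theta=\frac{5\beta}q.
$$

\begin{lemma}
\label{lm:step}
There are $L\geq2$ and $q\geq2$, depending only on $d,K,\beta$, so that,
for every $\ell\in(0,1]$ and every $\cF^Y_s$-measurable signed measure $\mu$
with $\mu(\R^d)=0$ and $\|\mu\|_\ell<\infty$,
$$
\E\big(\|S_{s,s+2\ell^2}\mu\|^q_{L\ell}\,|\,\cF^Y_s\big)
\leq L^{-\beta}\|\mu\|_\ell^q.
$$
\end{lemma}

\pr Translations and the parabolic scaling by $\ell\leq1$ preserve
Assumption N. After conditioning on $\cF^Y_s$ we may therefore assume that
$s=0$, $x'=0$, $\ell=1$, and that $\mu$ is non-random with $\|\mu\|_1=1$.
Write $S=S_{0,2}$.

Let $X$ be the solution with initial distribution
$\nu(dz)=(1\vee|z|)^\theta|\mu|(dz)$, and let $\chi=1+|X(2)-X(0)|$. Then
$\E\chi^{10\beta}\leq C_0$, where $C_0=C_0(d,K,\beta)$. Fix $L\geq2$ so that
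$C_0L^{-\beta/4}\leq1/2$. Set $\ld=1/L$ if $|X(0)|\geq L$, and $\ld=1$
otherwise. Then
\begin{equation}
\label{eq:J}
\|S\mu\|_L\leq J:=\big\|S|\mu|\big\|_L
=\E\left(\Big(\frac{1\vee(|X(2)|/L)}{1\vee|X(0)|}\Big)^\theta\Big|Y\right)
\leq\E\big((\ld\chi)^\theta|Y\big).
\end{equation}

{\it Case 1: $\nu(|z|\geq L)\geq1/4$.} Since $X(0)$ is independent of $Y$,
the Cauchy--Schwarz and Jensen inequalities give
$$
\E J^q\leq(\E\ld^{2\theta})^{q/2}\,\E\chi^{5\beta}
\leq C_0\Big(\frac34+\frac14L^{-10\beta/q}\Big)^{q/2}.
$$
As $q\to\infty$, the right-hand side tends to
$C_0L^{-5\beta/4}\leq L^{-\beta}/2$. The required bound follows for all
large $q$.

{\it Case 2: $\nu(|z|\geq L)<1/4$.} Let $q$ be so large that
$L^\theta\leq3/2$, and let $B_L=\{|z|<L\}$. Then $|\mu|(B_L)\geq1/2$ and
$|\mu(B_L)|=|\mu(\R^d\setminus B_L)|\leq1/4$. Hence the positive and
negative parts of $\mu$ satisfy $\mu^\pm\geq\nu^\pm/8$ for some probability
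measures $\nu^\pm$ on $B_L$.

Let $\pi^\pm(t,\cdot)$ be the densities of $S_{0,t}\nu^\pm$, and fix
$\ep\in(0,1)$. By (\ref{eq:low2}), there is
$\delta=\delta(d,K,L,\ep)\in(0,1)$ so that $\pi^+\wedge\pi^-\geq\delta$ on
$\Omega\times Q_0$ outside a set of $\m$-measure at most $\ep/2$. Therefore,
on an event $\Omega_0$ of probability at least $1-\ep$,
$$
\int_{Q_0}\pi^+\wedge\pi^-\,dxdt\geq\delta/2.
$$
By (\ref{eq:flow}), the mass of $S\mu^+\wedge S\mu^-$ is at least the mass
of $S_{0,t}\mu^+\wedge S_{0,t}\mu^-$ for every $t\leq2$. Averaging over
$t\in(1,2]$ shows that this mass is at least $\delta/16$ on $\Omega_0$.
Since $|S\mu|=S|\mu|-2(S\mu^+\wedge S\mu^-)$, we conclude that
$\|S\mu\|_L\leq J-\delta/8$ on $\Omega_0$.

By (\ref{eq:J}), $J^q\leq\Xi:=\E(\chi^{5\beta}|Y)$, and $\E\Xi^2\leq C_0$.
If $\ep^{-1/q}\leq1+\delta/16$, then $\|S\mu\|_L\leq1-\delta/16$ on
$\Omega_0\cap\{\Xi\leq1/\ep\}$. The complement of this event has
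probability at most $(1+C_0)\ep$. Thus
$$
\E\|S\mu\|_L^q\leq(1-\delta/16)^q+\sqrt{C_0(1+C_0)\ep}.
$$
It remains to choose first $\ep$ and then $q$ so that each term is at most
$L^{-\beta}/2$. None of the choices depends on $\mu$. Lemma \ref{lm:step}
is proved.
\endp

\noindent{\bf Proof of Theorem \ref{th:mom}.}
Set $\ell_0=|x-x'|+\sqrt{s'-s}$ and $\ell_*=1\wedge\sqrt{t-s'}$. Since the
left-hand side of (\ref{eq:mom}) is at most $2^q$, we may assume that
$0<\ell_0\leq\ell_*$. Define
$$
\ell_k=L^k\ell_0,\quad u_0=s',\quad u_{k+1}=u_k+2\ell_k^2,\quad
\mu_k=\pi^{s,x}_{u_k}-\pi^{s',x'}_{u_k},
$$
and let $n$ be the largest integer with $\ell_n\leq\ell_*$. Then
$u_n\leq s'+\ell_n^2\leq t$. The Jensen inequality and the moment bounds for
$X(s')-X(s)$ imply $\E\|\mu_0\|^q_{\ell_0}\leq C$. By (\ref{eq:flow}) and
Lemma \ref{lm:step},
$$
\E\|\pi^{s,x}_t-\pi^{s',x'}_t\|^q\leq\E\|\mu_n\|^q_{\ell_n}
\leq CL^{-n\beta}\leq C(L\ell_0/\ell_*)^\beta.
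$$
Theorem \ref{th:mom} is proved.
\endp

\section{Diffusion filtering model}

Let $(W,V)$ be a standard $\cF_t$-Wiener process in $\R^{d_1}\times\R^r$.
The state process $X$ and the observation process $Y$ satisfy
\begin{equation}
\label{eq:model}
\begin{aligned}
dX(t)&=b\,dt+\sg\,dW(t)+\rho\,dV(t),\\
dY(t)&=h\,dt+dV(t),\qquad Y(0)=0,\quad 0<t\leq T,
\end{aligned}
\end{equation}
with an arbitrary $\cF_0$-measurable $X(0)$.

\medskip
{\bf Assumption R.} The coefficients are progressively measurable, $b,\sg,\rho$
satisfy Assumption N, and $|h|\leq K$.
\medskip

We use the standard change of measure \cite{Roz}. Set
$$
Z_t=\exp\Big\{\int_0^th^*dY(s)-\frac12\int_0^t|h|^2ds\Big\},\qquad
d\Pt=Z_T^{-1}d\P.
$$
Under $\Pt$, the pair $(W,Y)$ is an $\cF_t$-Wiener process, $X$ has the form
(\ref{eq:ito}) with the drift $b-\rho h$, and all moments of
$\sup_{t\leq T}Z_t$ are bounded in terms of $K$ and $T$. The
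{\em unnormalized filter} is the random measure
$$
\phi_t[f]=\Et\big(f(X(t))Z_t|\cF^Y_t\big)=\Et\big(f(X(t))Z_t|\cF^Y_T\big),
$$
and $\hat f_t=\E(f(X(t))|\cF^Y_t)=\phi_t[f]/\phi_t[1]$.

\begin{theorem}
\label{th:ufd}
Under Assumption R there is a $Y$-predictable random field $p=p(t,x)$ with
the following properties.
\begin{enumerate}
\item[{\bf 1.}] $\phi_t(dx)=p(t,x)dx$ for almost all $(\omega,t)$.
\item[{\bf 2.}]
$\displaystyle\Et\int_0^T\!\!\int_{\R^d}p^{1+1/d}(t,x)dxdt\leq C(d,K,T)$.
\item[{\bf 3.}] $p(t,x)>0$ for almost all $(\omega,t,x)$.
\end{enumerate}
\end{theorem}

\pr For $k\geq0$ let $\tau_k=\inf\{t:Z_t\geq2^k\}$. Then
$$
Z_t\leq\sum_{k\geq0}2^{k+1}1_{\{t\geq\tau_k\}},\qquad
\Pt(\tau_k\leq T)\leq C2^{-6k}.
$$
The process $X(0)+1_{\{t\geq\tau_k\}}(X(t)-X(0))$ is of the type considered
in Section 2, with the jump at $\tau_k$ included in $A$. By the
Cauchy--Schwarz inequality, its number $H$ is at most
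$C\,\Pt(\tau_k\leq T)^{1/2}\leq C2^{-3k}$. Since $d/(d+1)\geq1/2$, Theorem
\ref{th:up} gives, for every $\cF^Y_T\otimes{\mathcal B}$-measurable
$f\geq0$,
$$
\Et\int_0^T\phi_t[f(t,\cdot)]dt=\Et\int_0^TZ_tf(t,X(t))dt
\leq C\sum_{k\geq0}2^{-k/2}\|f\|_{L_{d+1}(\Pt\otimes dt\otimes dx)}.
$$
Properties 1 and 2 follow by duality. A $Y$-predictable version of $p$ is
chosen as in Section 3.

Since $Z_t>0$, the measure $\phi_t$ is equivalent to the conditional
distribution of $X(t)$ under $\Pt$. Choose $R$ so that the event
$\{|X(0)|\leq R\}$ has positive probability; this event is independent of
$Y$ under $\Pt$. Apply (\ref{eq:low2}) conditionally on this event, after a
translation and a parabolic scaling, and let $\ld\to\infty$. It follows
that $p>0$ almost everywhere on $\Omega\times(\ell^2,2\ell^2]\times D$
whenever $2\ell^2\leq T$ and $D$ is a cube of side $\ell$. Countably many
such sets cover $\Omega\times(0,T]\times\R^d$. Theorem \ref{th:ufd} is
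proved.
\endp

In the rest of this section the coefficients are Borel functions of
$(t,X(t),Y(t))$. Define the operators
$$
\cL g=\frac12\sum_{i,j}(\sg\sg^*+\rho\rho^*)_{ij}g_{x_ix_j}+\sum_ib_ig_{x_i},
\qquad\cM_lg=\sum_i\rho_{il}g_{x_i}+h_lg.
$$
For $g\in C_0^\infty(\R^d)$, the It\^o formula for $g(X(t))Z_t$ and
conditioning on $Y$ give, as usual,
$d\phi_t[g]=\phi_t[\cL g]dt+\sum_l\phi_t[\cM_lg]dY_l(t)$. Thus $p$ is a
generalized solution of (\ref{eq:zak}), and (\ref{eq:opt}) holds for almost
all $t$.

\begin{remark}
Three limitations of Theorem \ref{th:ufd} are present already when
$\rho=0$ and $h=0$.
\begin{enumerate}
\item At a fixed time the distribution of $X(t)$ can be singular \cite{FK}.
\item The solution of (\ref{eq:zak}) need not be unique \cite{Na}.
\item The density need not be square integrable. Let
$\sg\sg^*=\ep I_d+(1-\ep)xx^*/|x|^2$ and $b=0$. Then $|X|$ is a Bessel
process of dimension $n=1+(d-1)\ep$, and
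$\int_{|x|<\delta}p^2(t,x)dx\geq c\,\delta^{2n-d}$ for small $\delta$. If
$d\geq3$ and $\ep$ is small, then $2n<d$, and $p(t,\cdot)\notin L_2(\R^d)$.
\end{enumerate}
\end{remark}

Fix a Markov family of solutions of (\ref{eq:ito}) with the drift
$b-\rho h$. Denote by $\phi^{s,x}_t$ the unnormalized filter for the solution
starting from $x$ at time $s$, with $Z_t/Z_s$ in place of $Z_t$.

\begin{theorem}
\label{th:hol}
Under Assumption R there is a number $q_0=q_0(d,K)$ so that, for all
$q\geq q_0$ and $0\leq s\leq s'<t\leq T$,
\begin{equation}
\label{eq:hol1}
\Et\|\phi^{s,x}_t-\phi^{s',x'}_t\|^q\leq C(d,K,T,q)
\left(\frac{|x-x'|+\sqrt{s'-s}}{\sqrt{t-s'}}\right)^{d+3}.
\end{equation}
For every $t$, the map $(s,x)\mapsto\phi^{s,x}_t$ has a modification such
that, for $q\geq q_0$, $0<\alpha<1/q$, $0<\ep<t$, and $R>0$,
\begin{equation}
\label{eq:hol2}
\Et\left(\sup\frac{\|\phi^{s,x}_t-\phi^{s',x'}_t\|}
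{\big(|x-x'|+\sqrt{|s-s'|}\big)^\alpha}\right)^q
\leq C(d,K,T,q,\alpha,\ep,R).
\end{equation}
The supremum is over pairs of distinct points of
$[0,t-\ep]\times\{|x|\leq R\}$.
\end{theorem}

\pr We remove $h$ by adding a coordinate. Let $w_0$ be a one-dimensional
Wiener process independent of everything else, and define
$$
d\zeta=-\tfrac12(|h|^2+1)dt+dw_0+h^*dY,
$$
with $\zeta=0$ at the initial time. The increments of $\zeta$ after a given
time are determined by the trajectory of $(X,Y)$ and the increments of
$w_0$ after that time. Hence we obtain a Markov family for the state
$(X,\zeta)$. Because of $w_0$, this family satisfies Assumption N in
dimension $d+1$, with a constant depending only on $K$.

Let $\hat\pi$ and $\hat\pi'$ be the conditional distributions of
$(X(t),\zeta(t))$ for the two initial points. Averaging over $w_0$ shows
that $\phi^{s,x}_t[f]=\int f(z)e^\zeta\hat\pi(dz,d\zeta)$. Therefore
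$$
\|\phi^{s,x}_t-\phi^{s',x'}_t\|\leq\|\hat\pi-\hat\pi'\|^{1/2}
\Big(\int e^{2\zeta}d(\hat\pi+\hat\pi')\Big)^{1/2}.
$$
Since $\Et e^{2q\zeta(t)}\leq C$, the left-hand side of (\ref{eq:hol1}) is
at most $C(\Et\|\hat\pi-\hat\pi'\|^q)^{1/2}$. Let $q_0$ be the exponent from
Theorem \ref{th:mom} for $\beta=2(d+3)$. That theorem and the bound
$\|\hat\pi-\hat\pi'\|\leq2$ imply (\ref{eq:hol1}).

The grid with steps $4^{-n}$ in time and $2^{-n}$ in space has at most
$C2^{n(d+2)}$ pairs of neighboring points in a bounded region. By
(\ref{eq:hol1}), the largest increment over such pairs has $q$-th moment at
most $C2^{-n}$. The usual chaining gives (\ref{eq:hol2}) on the union of the
grids. The space of finite measures is complete in the norm $\|\cdot\|$, so
the map extends by continuity, and the extension is a modification by
(\ref{eq:hol1}). Theorem \ref{th:hol} is proved.
\endp

\section{Stochastic parabolic equations in non-divergence form}

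Let $w$ be an $r$-dimensional Wiener process, and consider the equation
\begin{equation}
\label{eq:spde}
du=\Big(\sum_{i,j}a_{ij}u_{x_ix_j}+\sum_ib_iu_{x_i}\Big)dt
+\sum_l\Big(\sum_i\rho_{il}u_{x_i}+h_lu\Big)dw_l(t)
\end{equation}
on $(0,T]\times\R^d$, with a symmetric matrix $a$ and $u(0,x)=f(x)$. As in
the deterministic theory, the result is stated as an a priori estimate: the
data are smooth, but the constants do not depend on the smoothness.

\begin{theorem}
\label{th:spde}
Let $f$ and the coefficients of (\ref{eq:spde}) be non-random, smooth, and
bounded with all derivatives, and let
$$
2a-\rho\rho^*\geq K^{-1}I_d,\qquad 2\,{\rm tr}\,a\leq K,\qquad|b|,|h|\leq K.
$$
Then, for $q\geq q_0(d,K)$ and $0<\alpha<1/q$,
$$
\E\left(\sup\frac{|u(t,x)-u(t',x')|}
{\big(|x-x'|+\sqrt{|t-t'|}\big)^\alpha}\right)^q
\leq C(d,K,T,q,\alpha,\ep,R)\,\sup|f|^q,
$$
where the supremum on the left is over pairs of distinct points of
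$[\ep,T]\times\{|x|\leq R\}$.
\end{theorem}

\pr Consider the filtering model with $\sg=(2a-\rho\rho^*)^{1/2}$ and with
all coefficients evaluated at time $T-s$, and set $Y(s)=w(T)-w(T-s)$. For
smooth data, the solution of (\ref{eq:spde}) has the representation
$u(t,x)=\phi^{T-t,x}_T[f]$; this is the backward filtering equation of
Pardoux \cite{Pa}, see also \cite[Chapter 5]{Roz}. Both sides are
continuous in $(t,x)$ for $t>0$, and it remains to apply (\ref{eq:hol2}).
\endp

\begin{remark}
\label{rm:cex}
Theorem \ref{th:spde} is false for general adapted coefficients, even if
$d=r=1$. Define
$$
\rho(y)=\sin ny,\qquad A(y)=\frac{10}{2-\tanh y\,\cos ny},\qquad
a=A+\rho-\frac12.
$$
These functions are bounded uniformly in $n$, and $2a-\rho^2\geq2$. Let
$f_n$ solve $Af_n''=\rho'f_n'$ with $f_n(-\infty)=0$, $f_n(+\infty)=1$.
Since
$$
\int_0^y\frac{\rho'(z)}{A(z)}dz=-\frac n{20}\ln\cosh y+O(1)
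$$
uniformly in $y$ and $n$, we have $f_n(y)\to1_{\{y>0\}}$ for $y\not=0$. Let
$$
du=a(x+w(t))u_{xx}dt+\rho(x+w(t))u_xdw(t),\qquad u(0,x)=f_n(x),
$$
so that $0\leq u\leq1$. By the It\^o--Wentzell formula, $v(t,y)=u(t,y-w(t))$
satisfies
$$
dv=(Av_{yy}-\rho'v_y)dt+(\rho-1)v_ydw(t).
$$
Hence $\E v(t,\cdot)=f_n$ for all $t$, and, for every $\delta>0$,
$$
\lim_{n\to\infty}\E\big(u(t,\delta-w(t))-u(t,-\delta-w(t))\big)=1.
$$
Thus the solutions have no common modulus of continuity.
\end{remark}

\section{Approximation of the optimal filter}

Suppose that Assumption R holds, that the coefficients in (\ref{eq:model})
depend only on $X(t)$, and that the Markov family is invariant under shifts
of $s$ and $y$. The invariance is automatic if the weak solution is unique,
for example, if $\sg$ and $\rho$ are continuous. Let $\mu_0$ be the
distribution of $X(0)$, so that $\phi_t=\int\phi^{0,x}_t\mu_0(dx)$.

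Set $t_i=i\Delta$ with $0<\Delta\leq1$, and divide $\R^d$ into cubes $D_k$
with side $\ell$ and centers $x_k$. Define
\begin{equation}
\label{eq:rec}
\Theta^i_{jk}=\phi^{t_{i-1},x_k}_{t_i}(D_j),\quad p_j(t_0)=\mu_0(D_j),\quad
p_j(t_i)=\sum_k\Theta^i_{jk}\,p_k(t_{i-1}).
\end{equation}

\begin{theorem}
\label{th:alg}
There are positive numbers $\alpha$ and $C$, depending only on $d$ and $K$,
so that, for every $\mu_0$ and every $i$,
$$
\Et\sum_j|p_j(t_i)-\phi_{t_i}(D_j)|\leq C\,i\,(\ell/\sqrt\Delta)^\alpha.
$$
\end{theorem}

\pr Let $S_i\mu=\int\phi^{t_{i-1},x}_{t_i}\mu(dx)$ and
$\Pi\mu=\sum_k\mu(D_k)\delta_{x_k}$, and set $\mu_i=S_i\Pi\mu_{i-1}$. Then
$p_j(t_i)=\mu_i(D_j)$. Under $\Pt$ the operator $S_i$ is independent of
$\cF^Y_{t_{i-1}}$ and preserves total mass in the mean. Hence
$\Et\|\mu_i\|=1$, and, for every $\cF^Y_{t_{i-1}}$-measurable $\mu$,
$$
\Et\|S_i\mu\|\leq\Et\|\mu\|,\qquad
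\Et\|S_i(\Pi\mu-\mu)\|\leq C(\ell/\sqrt\Delta)^\alpha\,\Et\|\mu\|.
$$
The second inequality follows from (\ref{eq:hol1}) with $T=1$ and
$\alpha=(d+3)/q_0$. Since
$$
\mu_i-\phi_{t_i}=S_i(\Pi\mu_{i-1}-\mu_{i-1})+S_i(\mu_{i-1}-\phi_{t_{i-1}}),
$$
induction gives $\Et\|\mu_i-\phi_{t_i}\|\leq Ci(\ell/\sqrt\Delta)^\alpha$.
Theorem \ref{th:alg} is proved.
\endp

The variables in (\ref{eq:rec}) can now be separated as in \cite{Lo}. Let
$\xi^i_n$, $n\geq1$, be the Cameron--Martin basis \cite{CM} constructed from
the increments of $Y$ on $[t_{i-1},t_i]$. Each $\Theta^i_{jk}$ is square
integrable under $\Pt$, and
$$
\Theta^i_{jk}=\sum_{n\geq1}c^n_{jk}\xi^i_n,\qquad
c^n_{jk}=\E\big(1_{D_j}(X(\Delta))\,\xi^1_n\,|\,X(0)=x_k\big).
$$
This leads to the following algorithm.

\medskip
{\it 1. Preliminary computations: choose finitely many cubes and a number
$N$, and compute $\mu_0(D_j)$ and $c^n_{jk}$ for these cubes and $n\leq N$.

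2. Real-time computations, step $i$: evaluate $\xi^i_1,\dots,\xi^i_N$ and
apply (\ref{eq:rec}) with $\sum_{n\leq N}c^n_{jk}\xi^i_n$ in place of
$\Theta^i_{jk}$.}
\medskip

The two truncations add errors that can be made arbitrarily small over any
fixed number of steps. The mean error from discarding cubes is the
probability that the Markov chain with transition probabilities
$\Et\Theta^1_{jk}$ visits a discarded cube. For a fixed finite set of cubes,
the truncated matrices are independent and converge in $L_2(\Pt)$ as
$N\to\infty$, and so do their products. No rate in $N$ is claimed.

\section{Proof of Theorem \protect\ref{th:low}}

In this section $C$ denotes various numbers that depend only on $d$ and $K$.

Divide $Q_0$ into $2^{d+2}$ congruent parts by splitting the time interval
into four and every side of the cube into two, and repeat this operation
indefinitely. The resulting sets, including $Q_0$, are called {\bf cells}.
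A cell has the form
$$
Q=I_Q\times D_Q,\qquad I_Q=(t_Q,t_Q+\ell_Q^2],
$$
where $D_Q$ is a cube with side $\ell_Q$ and center $x_Q$. The parent of $Q$
is denoted by $\hat Q$. For a $Y$-predictable $\Gm\subset\Omega\times Q_0$
with sections $\Gm_\omega$ define
$$
M^Q(s)=\E\left(\frac{|\Gm_\omega\cap Q|}{|Q|}\,\Big|\,\cF^Y_s\right).
$$
This bounded martingale is a constant plus a stochastic integral with
respect to $Y$. In particular, it is continuous, and it is an
$\cF_t$-martingale under every equivalent measure for which $Y$ is an
$\cF_t$-Wiener process.

We first consider sets that are expected to fill most of a cell.

\begin{lemma}
\label{lm:loc}
There is $\kappa=\kappa(d,K)\in(0,1)$ with the following property. Let $Q$
be a cell, $\ell=\ell_Q$, and $R\geq1$. Let $\tau$ be a stopping time with
$\ell^2\leq t_Q-\tau\leq32\ell^2$, and let $S\in\cF_\tau$ be an event on which
$|X(\tau)-x_Q|\leq R\ell$ and $M^Q(\tau)\geq\kappa$. Then
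$$
\E\,1_S\int1_{\Gm\cap Q}(t,X(t))dt\geq e^{-CR^2}\ell^2\,\P(S).
$$
\end{lemma}

\pr Let $z(t)$ move at constant speed from $X(\tau)$ to $x_Q$ during
$[\tau,t_Q]$ and stay at $x_Q$ afterwards. Set $D=X-z$ and $\Lambda=132K$.
On $S$, for $\tau<t\leq t_Q+\ell^2$, define
$$
v=\dot z-b-\frac\Lambda\ell\,\frac D{|D|}\qquad(0/0=0),
$$
and let $v=0$ otherwise. The process $u=\sg^*(\sg\sg^*)^{-1}v$ satisfies
$\int|u|^2dt\leq CR^2$. Define
$$
d\P'={\mathcal E}\,d\P,\qquad
{\mathcal E}=\exp\Big\{\int u^*dW-\frac12\int|u|^2dt\Big\}.
$$
Then $\P'=\P$ on $\cF_\tau$, and $\E1_S{\mathcal E}^2\leq e^{CR^2}\P(S)$.
Under $\P'$, the pair $(W-\int u\,dt,\,Y)$ is a Wiener process, and the drift
of $X$ is $b+v$.

Since $D(\tau)=0$, the It\^o formula for $|D|^2$ gives
$$
\frac{2\Lambda}\ell\,\E'1_S\int_\tau^{t_Q+\ell^2}|D(t)|dt
\leq33K\ell^2\,\P(S).
$$
If $t\in I_Q$ and $X(t)\notin D_Q$, then $|D(t)|\geq\ell/2$. Therefore
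\begin{equation}
\label{eq:out}
\E'1_S\int_{I_Q}1_{\{X(t)\notin D_Q\}}dt\leq\frac{\ell^2}4\,\P(S).
\end{equation}

Next, apply Theorem \ref{th:up} under $\P'$ on the interval $I_Q$, with the
initial $\sg$-algebra $\cF_{t_Q}$, to the process
$X(t_Q)+1_S(X(t)-X(t_Q))$ and the function $f=1_S1_{Q\setminus\Gm}$. The
drift of this process is at most $\Lambda/\ell$, so $H\leq C\ell\,\P(S)$
with $C$ {\em independent of $R$}. Also,
$$
\E'\iint f^{d+1}dxdt=\ell^{d+2}\,\E'1_S(1-M^Q(\tau))
\leq(1-\kappa)\ell^{d+2}\,\P(S).
$$
As a result,
\begin{equation}
\label{eq:miss}
\E'1_S\int1_{Q\setminus\Gm}(t,X(t))dt
\leq C(1-\kappa)^{\frac1{d+1}}\ell^2\,\P(S).
\end{equation}
Choose $\kappa$ so that $C(1-\kappa)^{1/(d+1)}\leq1/4$, and set
$\eta=\ell^{-2}\int1_{\Gm\cap Q}(t,X(t))dt\in[0,1]$. By (\ref{eq:out}) and
(\ref{eq:miss}),
$$
\tfrac12\P(S)\leq\E1_S\eta\,{\mathcal E}
\leq(\E1_S\eta)^{1/2}\big(e^{CR^2}\P(S)\big)^{1/2}.
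$$
Lemma \ref{lm:loc} is proved.
\endp

The next lemma enlarges a set while keeping control of the time spent in it.

\begin{lemma}
\label{lm:grow}
There is $\theta=\theta(d,K)\in(0,1/2]$ so that, for every $Y$-predictable
$\Gm\subset\Omega\times Q_0$ with $\m(\Gm)\leq\kappa$, there is a
$Y$-predictable $\Gm'\subset\Omega\times Q_0$ satisfying
$$
\m(\Gm)\leq\kappa\,\m(\Gm'),\qquad G(\Gm')\leq C\,G(\Gm)^\theta.
$$
\end{lemma}

\pr {\it Step 1: selection of cells.} Set $s_Q=t_Q-\ell_Q^2$, and use the
convention $s_{\hat Q_0}=s_{Q_0}=0$. Then
$t_Q-7\ell_Q^2\leq s_{\hat Q}\leq s_Q$. Define
$$
\tau_Q=\inf\big\{s\in[s_{\hat Q},s_Q]:\ M^{Q'}(s)\geq\kappa
\mbox{ for some child $Q'$ of $Q$}\big\},
$$
with $\inf\emptyset=\infty$. Let $S_Q$ be the event that $\tau_Q<\infty$
while the corresponding times of all ancestors of $Q$ are infinite. On
$S_Q$ the cell $Q$ is called {\em selected}. For each $\omega$ the selected
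cells are disjoint, and $S_Q\in\cF^Y_{\tau_Q\wedge s_Q}$. Hence the set
$$
\Gm'=\bigcup_QS_Q\times Q
$$
is $Y$-predictable.

We claim that $\Gm\subset\Gm'$ up to an $\m$-null set. Let $\cG_n$ be the
$\sg$-algebra on $\Omega\times Q_0$ generated by the sets $F\times Q$ with
$\ell_Q=2^{-n}$ and $F\in\cF^Y_{s_{\hat Q}}$. These $\sg$-algebras increase.
Since $t_Q-s_{\hat Q}\to0$, their union generates, up to null sets, every
set $F\times(t',t'']\times D$ with $F\in\cF^Y_{t'}$ and a dyadic cube $D$,
and hence every $Y$-predictable set. The conditional expectation of $1_\Gm$
given $\cG_n$ is equal to $M^Q(s_{\hat Q})$ on $\Omega\times Q$. By the
martingale convergence theorem, almost every point of $\Gm$ lies in a cell
$Q\not=Q_0$ with $M^Q(s_{\hat Q})\geq\kappa$. Then $\tau_{\hat Q}<\infty$,
so $\hat Q$ or one of its ancestors is selected. This proves the claim.

Next, $M^Q(\tau_Q)\leq\kappa$ on $S_Q$. For $Q=Q_0$ this is the assumption
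$\m(\Gm)\leq\kappa$. If $Q\not=Q_0$ and $\tau_Q=s_{\hat Q}$, it follows from
$\tau_{\hat Q}=\infty$. If $\tau_Q>s_{\hat Q}$, then by continuity
$M^{Q'}(\tau_Q)\leq\kappa$ for all children $Q'$ of $Q$, and $M^Q$ is the
average of the $M^{Q'}$. Consequently,
$$
\m(\Gm)=\sum_Q|Q|\,\E1_{S_Q}M^Q(\tau_Q)\leq\kappa\,\m(\Gm').
$$

{\it Step 2: the time spent in the selected cells.} For an integer $k\geq1$
define
$$
S_{Q,k}=S_Q\cap\{|X(\tau_Q)-x_Q|<k\ell_Q\},\qquad
\Sigma_k=\sum_Q\ell_Q^2\,\P(S_{Q,k}).
$$
The interval $[\tau_Q,t_Q+\ell_Q^2]$ has length at most $8\ell_Q^2$. By the
exponential martingale inequality, on $S_Q$,
\begin{equation}
\label{eq:tail}
\P\Big(\sup_{\tau_Q\leq t\leq t_Q+\ell_Q^2}|X(t)-X(\tau_Q)|\geq y\ell_Q
\,\Big|\,\cF_{\tau_Q}\Big)\leq Ce^{-y^2/C},\quad y\geq0.
\end{equation}
If $|X(\tau_Q)-x_Q|\geq(k-1)\ell_Q$, then a visit to $Q$ requires a
displacement of at least $(k-1-\sqrt d)\ell_Q$. The time spent in $Q$ is at
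most $\ell_Q^2$, and so
\begin{equation}
\label{eq:s0}
G(\Gm')\leq C\sum_{k\geq1}e^{-k^2/C}\,\Sigma_k.
\end{equation}

We estimate $\Sigma_k$ in two ways. First, split $S_{Q,k}$ according to the
first child $Q'$, in some fixed order, with $M^{Q'}(\tau_Q)\geq\kappa$. Since
$4\ell_{Q'}^2\leq t_{Q'}-\tau_Q\wedge s_Q\leq31\ell_{Q'}^2$, Lemma
\ref{lm:loc} applies to $Q'$ with $R=2k+\sqrt d$. Summing over $Q$ and using
that the selected cells are disjoint, we get
\begin{equation}
\label{eq:s1}
\Sigma_k\leq e^{Ck^2}G(\Gm).
\end{equation}

Second, by (\ref{eq:tail}), there is $C_1=C_1(d,K)\geq\sqrt d$ so that,
conditionally on $S_{Q,k}$, with probability at least $1/2$, the process $X$
stays during $I_Q$ in the ball $B_Q$ with center $x_Q$ and radius
$C_1k\ell_Q$. Hence
$$
\Sigma_k\leq2\,\E\int_1^2F(t,X(t))dt,\qquad
F(t,x)=\sum_Q1_{S_Q}1_{I_Q}(t)1_{B_Q}(x).
$$
The norm of $F$ is bounded by a standard duality argument; compare
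\cite{FeSt}. Fix $(\omega,t)$. The cubes $D_Q$ of the selected cells with
$t\in I_Q$ are disjoint subsets of $(0,1]^d$, and $D_Q\subset B_Q$. If
$g\geq0$ and $g^\star$ is its Hardy--Littlewood maximal function, then,
summing over these cells,
$$
\int Fg\,dx\leq Ck^d\sum|D_Q|\inf_{D_Q}g^\star
\leq Ck^d\int_{(0,1]^d}g^\star dx\leq Ck^d\|g\|_{L_{1+1/d}(\R^d)}.
$$
Thus $\|F(t,\cdot)\|_{L_{d+1}(\R^d)}\leq Ck^d$. The function $F$ depends on
$\omega$ only through $Y$, and Theorem \ref{th:up} gives
\begin{equation}
\label{eq:s2}
\Sigma_k\leq Ck^d.
\end{equation}

By (\ref{eq:s1}) and (\ref{eq:s2}),
$\Sigma_k\leq Ck^de^{C\theta k^2}G(\Gm)^\theta$ for every $\theta\in(0,1)$.
For sufficiently small $\theta$ the resulting series in (\ref{eq:s0})
converges. Lemma \ref{lm:grow} is proved.
\endp

We can now finish the proof of the theorem. Set $\Gm_0=\Gm$ and
$\Gm_{j+1}=\Gm_j'$ as long as $\m(\Gm_j)\leq\kappa$. By Lemma
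\ref{lm:grow}, the construction stops at some $n\geq0$ with
$\m(\Gm_n)>\kappa$ and $\m(\Gm)\leq\kappa^n$. Let $g_j=-\ln G(\Gm_j)$. Lemma
\ref{lm:loc} with $Q=Q_0$, $\tau=0$, and $S=\Omega$ gives $g_n\leq CR^2$,
and Lemma \ref{lm:grow} gives $g_j\leq(g_{j+1}+C)/\theta$. Therefore
$$
g_0\leq CR^2\theta^{-n}\leq CR^2\,\m(\Gm)^{-\gamma},\qquad
\gamma=\frac{\ln\theta}{\ln\kappa},
$$
which is (\ref{eq:low}). The set in (\ref{eq:low2}) satisfies
$G(\Gm)\leq e^{-\ld}$, so (\ref{eq:low2}) follows from (\ref{eq:low}).
Theorem \ref{th:low} is proved.
\endp

\begin{thebibliography}{99}

\bibitem{ASV} A. Agresti, M. Sauerbrey, and M. Veraar, A stochastic flow
approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport
noise, preprint, 2025.

\bibitem{BBHK} J. Backhoff-Veraguas, M. Beiglb\"ock, M. Huesmann, and
S. K\"allblad, Martingale Benamou--Brenier: a probabilistic perspective,
{\it Ann. Probab.} 48 (2020).

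\bibitem{BM} J.-M. Bismut and D. Michel, Diffusions conditionnelles. I.
Hypoellipticit\'e partielle, {\it J. Funct. Anal.} 44 (1981).

\bibitem{Br} Y. Brenier, Polar factorization and monotone rearrangement of
vector-valued functions, {\it Comm. Pure Appl. Math.} 44 (1991).

\bibitem{CM} R. H. Cameron and W. T. Martin, The orthogonal development of
non-linear functionals in series of Fourier--Hermite functionals,
{\it Ann. of Math.} 48 (1947).

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, and C. Villani, A
mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg
inequalities, {\it Adv. Math.} 182 (2004).

\bibitem{DG} K. Dareiotis and M. Gerencs\'er, Local $L_\infty$-estimates,
weak Harnack inequality, and stochastic continuity of solutions of SPDEs,
{\it J. Differential Equations} 262 (2017).

\bibitem{DGG} A. Davie, F. Germ, and I. Gy\"ongy, On partially observed jump
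diffusions II. The filtering density, preprint, 2022.

\bibitem{FK} E. B. Fabes and C. E. Kenig, Examples of singular parabolic
measures and singular transition probability densities,
{\it Duke Math. J.} 48 (1981).

\bibitem{FS} E. B. Fabes and D. W. Stroock, The $L^p$-integrability of
Green's functions and fundamental solutions for elliptic and parabolic
equations, {\it Duke Math. J.} 51 (1984).

\bibitem{FeSt} C. Fefferman and E. M. Stein, Some maximal inequalities,
{\it Amer. J. Math.} 93 (1971).

\bibitem{FGM} J. Fontbona, H. Gu\'erin, and S. M\'el\'eard, Measurability of
optimal transportation and strong coupling of martingale measures,
{\it Electron. Commun. Probab.} 15 (2010).

\bibitem{FP} N. Fournier and J. Printems, Absolute continuity for some
one-dimensional processes, {\it Bernoulli} 16 (2010).

\bibitem{Kr73} N. V. Krylov, On the selection of a Markov process from a
system of processes and the construction of quasi-diffusion processes,
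{\it Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973).

\bibitem{Kr86} N. V. Krylov, On estimates of the maximum of a solution of a
parabolic equation and estimates of the distribution of a semimartingale,
{\it Mat. Sb.} 130 (1986).

\bibitem{Kr11} N. V. Krylov, Filtering equations for partially observable
diffusion processes with Lipschitz continuous coefficients, in {\it The
Oxford Handbook of Nonlinear Filtering}, Oxford University Press, 2011.

\bibitem{Kr21} N. V. Krylov, On time inhomogeneous stochastic It\^o
equations with drift in $L_{d+1}$, {\it Ukrainian Math. J.} 72 (2021).

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, On conditional distributions
of diffusion processes, {\it Izv. Akad. Nauk SSSR Ser. Mat.} 42 (1978).

\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions
of parabolic equations with measurable coefficients, {\it Izv. Akad. Nauk
SSSR Ser. Mat.} 44 (1980).

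\bibitem{Lo} S. V. Lototsky, Nonlinear filtering of diffusion processes in
correlated noise: analysis by separation of variables, {\it Appl. Math.
Optim.} 47 (2003).

\bibitem{LMR} S. Lototsky, R. Mikulevicius, and B. L. Rozovskii, Nonlinear
filtering revisited: a spectral approach, {\it SIAM J. Control Optim.} 35
(1997).

\bibitem{Mc} R. J. McCann, A convexity principle for interacting gases,
{\it Adv. Math.} 128 (1997).

\bibitem{Na} N. Nadirashvili, Nonuniqueness in the martingale problem and
the Dirichlet problem for uniformly elliptic operators, {\it Ann. Scuola
Norm. Sup. Pisa Cl. Sci.} 24 (1997).

\bibitem{Pa} E. Pardoux, Stochastic partial differential equations and
filtering of diffusion processes, {\it Stochastics} 3 (1979).

\bibitem{Roz} B. L. Rozovskii, {\it Stochastic Evolution Systems}, Kluwer,
1990.

\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid
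dynamics, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, {\it Multidimensional
Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
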